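\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\SFC}{SFC}
\DeclareMathOperator{\EH}{EH}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Int}{Int}
\newcommand{\BSD}{\widehat{\mathrm{BSD}}}
\newcommand{\BSA}{\widehat{\mathrm{BSA}}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
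\newcommand{\bh}{\mathbf{h}}

\begin{document}

\title{A Short Proof of the Equivalence of Contact Gluing Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Leigon and Salmoiraghi that Zarev's gluing map on sutured Floer homology recovers the contact gluing map of Honda, Kazez, and Mati\'c. We show that Zarev's map commutes with contact handles attached away from the gluing surface. This reduces the theorem to the case of no handles, which is Zarev's identity property.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Sutured Floer homology\footnote{All coefficients are in $\mathbb{F}_2$.} carries two kinds of gluing maps. The first comes from contact geometry. To a contact $3$-manifold $(M,\zeta)$ with convex boundary and dividing set $\Gamma$, Honda, Kazez, and Mati\'c \cite{HKM09} assigned a class $\EH(\zeta)\in\SFH(-M,-\Gamma)$. In \cite{HKM08} they considered a proper inclusion $(M,\Gamma)\subset(M',\Gamma')$, meaning that $M\subset\Int(M')$, together with a compatible contact structure $\xi$ on $M'\setminus\Int(M)$. If every component of this region meets $\partial M'$, one says that there are \emph{no isolated components}, and one obtains the \emph{HKM map}
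\[
\Phi_\xi:\SFH(-M,-\Gamma)\to\SFH(-M',-\Gamma').
\]
These maps send $\EH(\zeta)$ to $\EH(\zeta\cup\xi)$ and satisfy a composition law. Juh\'asz and Zemke \cite{JZ20} later expressed them in terms of contact handles.

The second kind is algebraic. Suppose that $(M'',\Gamma'')$ and $(M,\Gamma)$ can be glued along a subsurface $F$ of their boundaries. Using bordered sutured Floer homology, Zarev \cite{Zar09,Zar10,Zar11} constructed a pairing
\[
\Psi:\SFH(-M'',-\Gamma'')\otimes\SFH(-M,-\Gamma)\to\SFH\bigl((-M'',-\Gamma'')\cup_{-F}(-M,-\Gamma)\bigr).
\]
A contact structure $\xi''$ on $M''$ then determines the \emph{bordered contact gluing map} $\Psi_{\xi''}(y)=\Psi(\EH(\xi'')\otimes y)$. Zarev announced that his construction recovers the HKM map, and Leigon and Salmoiraghi \cite{LS20} proved it. For related work on bordered contact invariants, see \cite{AFH20,MV24}. Our purpose is to give a simpler proof of the result of \cite{LS20}, whose full statement is Theorem~\ref{thm:precise} below.

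\begin{maintheorem}[Leigon--Salmoiraghi]
\label{thm:main}
Let $(M,\Gamma)\subset(M',\Gamma')$ be a proper inclusion without isolated components, and let $\xi$ be a compatible contact structure on $M'\setminus\Int(M)$. Then $M'\cong M''\cup_F M$ for a sutured contact manifold $(M'',\Gamma'',\xi'')$ built from the same contact handles as $\xi$, and
\[
\Psi_{\xi''}\circ f=g\circ\Phi_\xi
\]
for some graded isomorphisms $f$ and $g$.
\end{maintheorem}

The proof in \cite{LS20} glues one handle at a time. It computes $\Psi$ for a single handle, which in index $2$ takes a sequence of six Heegaard diagrams and several holomorphic triangle counts. It then proves a composition law for the bordered contact gluing maps, by way of associativity, punctured padded handles, and preservation of $\EH$.

We glue only once, and we never compute $\Psi$. Write $M''$ as a thickened surface $P=F\times[0,1]$ with contact handles $\bh$ attached along $F\times\{1\}$. The HKM map $\Phi_\bh$ of these handles adds fixed points to each generator, far from $F\times\{0\}$, while Zarev's map acts only near $F\times\{0\}$. The two maps therefore commute, and
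\[
\Psi_{\xi''}(y)=\Psi\bigl(\Phi_\bh(\EH(P))\otimes y\bigr)=\Phi_\bh\bigl(\Psi(\EH(P)\otimes y)\bigr).
\]
By Zarev's identity property, $y\mapsto\Psi(\EH(P)\otimes y)$ is a graded isomorphism, and the theorem follows. The one technical point is to find nice Heegaard diagrams in which the commutation holds on the chain level.

\begin{remark}
We use no result of \cite{LS20}. Our inputs are Zarev's construction with its invariance and identity properties, the Sarkar--Wang algorithm \cite{SW10}, and the handle formula of \cite{JZ20}. This formula concerns the HKM map alone, and Juh\'asz and Zemke leave the comparison with Zarev's map open. It takes the place of Section~2 of \cite{LS20}, where a version of it is derived independently. The argument above takes the place of Sections~4--6.
\end{remark}

\begin{remark}
Several ideas are borrowed. Puncturing $\partial M$ to obtain $F$, and recognizing Zarev's diagonal class as a contact class because it lies in a group of rank one, both come from \cite[\S4]{LS20}. That the Sarkar--Wang algorithm can be made to respect the contact generator is due to Plamenevskaya \cite{Pla07}, and was adapted to contact $2$-handles in \cite[\S7]{LS20}. That HKM maps come from maps of bordered modules is used in \cite{EVZ17}, and is deduced from Theorem~\ref{thm:main} in \cite[Corollary~7.1]{LS20}. We reverse the order of this last deduction.
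\end{remark}

\subsection*{Organization}
Sections~\ref{sec:hkm} and~\ref{sec:zarev} recall the two gluing maps. Section~\ref{sec:properties} shows that Zarev's map commutes with contact handles, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. In Section~\ref{sec:applications} we obtain the converse form of the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contact Handles and the HKM Map}
\label{sec:hkm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on we usually omit sutures from the notation, so that $-M$ means $(-M,-\Gamma)$. Sutured manifolds are balanced. Contact structures are taken up to isotopy, and we use Legendrian realization and Giroux flexibility freely. The homology of an admissible diagram for $-M$ is canonically identified with $\SFH(-M)$ by \cite{JTZ21}. An isomorphism is \emph{graded} if it matches up the $\mathrm{Spin}^c$ summands and preserves the relative Maslov grading on each.

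\subsection{Contact handles}
\label{sec:handles}

A contact handle is a tight $3$-ball \cite{Gir91,Ozb11}. A $0$-handle is added disjointly. A $1$-handle is attached along two small disks centered on the dividing set. A $2$-handle is attached along a curve that crosses the dividing set twice. The free boundary of a $2$-handle consists of two disks, each containing one dividing arc, so later handles can be slid off it. Thus any sequence $\bh$ of handles of index at most $2$ can be arranged so that the $2$-handles come last and have disjoint attaching curves. We always assume this has been done.

Let $\xi_\Gamma$ be the invariant contact structure on $\partial M\times[0,1]$ determined by $\Gamma$. Attaching this collar to $M$, followed by the handles $\bh$, gives a proper inclusion. We denote its HKM map by
\[
\Phi_\bh:\SFH(-M)\to\SFH(-(M\cup\bh)).
\]

Every proper inclusion without isolated components arises in this way. Indeed, $\xi$ is obtained from $\xi_\Gamma$ by attaching contact handles of index at most $3$; see \cite{Gir91} and \cite[\S3]{JZ20}. Turned upside down, the $3$- and $2$-handles are the vertices and edges of a graph in which every vertex is connected to $\partial M'$. Hence the $3$-handles can be cancelled along a forest.

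\subsection{Diagrammatic handle attachments}
\label{sec:diagrammatic}

Let $(\Sigma,\balpha,\bbeta)$ be a diagram for $-M$, where compressing $\Sigma$ along $\balpha$ gives $R_-$ and compressing along $\bbeta$ gives $R_+$. For a $0$-handle, add a disjoint disk to $\Sigma$. For a $1$-handle, attach a band to $\partial\Sigma$ at the feet of the handle.

For a $2$-handle with attaching curve $\ell$, represent $\ell\cap R_-$ by an arc $\lambda^-\subset\Sigma\setminus\balpha$, and represent $\ell\cap R_+$ by an arc $\lambda^+\subset\Sigma\setminus\bbeta$. Attach a band at the two points of $\ell\cap\Gamma$. Close up $\lambda^-$ and $\lambda^+$ through the band to a new $\alpha$-circle and a new $\beta$-circle, which cross once in the band, at a point $c$. Two of the four quadrants at $c$ reach the sides of the band, which lie in the boundary of the new surface. The sign of the crossing is chosen so that
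\begin{equation}
\label{eq:sign}
\text{a polygon with an initial corner at $c$ covers one of these two quadrants.}
\end{equation}
In each case the result is a diagram for the enlarged manifold. We call these operations \emph{diagrammatic attachments}.

\begin{theorem}[Juh\'asz--Zemke {\cite[\S\S3 and 5]{JZ20}}]
\label{thm:JZ}
Let $h$ be a contact handle of index at most $2$. Attach it diagrammatically to any admissible diagram for $-M$. The new diagram is admissible, and $\Phi_h$ is induced by $\bx\mapsto\bx$ if $h$ has index $0$ or $1$, and by $\bx\mapsto\bx\cup\{c\}$ if $h$ has index $2$.
\end{theorem}

In particular, handles of index $0$ and $1$ induce graded isomorphisms. By the composition law, several $2$-handles with disjoint attaching curves induce $\bx\mapsto\bx\cup\bc$, where $\bc$ contains one point from each band.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on the Bordered Gluing Map}
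\label{sec:zarev}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Sutured surfaces}
\label{sec:surfaces}

A subsurface $F\subset\partial M$ is a \emph{sutured surface} if it has no closed components and each component of $\partial F$ meets $\Gamma$, transversely. Its \emph{dividing set} is $\gamma=\Gamma\cap F$. If the boundary of another sutured manifold $X$ contains a mirror copy of $(F,\gamma)$, we write $X\cup_F M$ for the result of gluing along these convex surfaces and rounding corners. Reversing orientations gives Zarev's gluing:
\[
-(X\cup_F M)=(-X)\cup_{-F}(-M).
\]

Let $P$ be $F\times[0,1]$ with the invariant contact structure of $\gamma$ and with rounded edges. We always glue $P$ along $F\times\{0\}$. This pushes part of the boundary outward along a transverse contact vector field. Hence there is a diffeomorphism
\begin{equation}
\label{eq:collar}
P\cup_F M\cong M
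\end{equation}
that carries $F\times\{1\}$ to $F$ and is the identity away from $F$. It is a contactomorphism when $M$ is a contact manifold.

The dividing set $\gamma$ is called \emph{disk-decomposable} if $P$ has a product disk decomposition. The following observation is also made in \cite[\S4]{LS20}.

\begin{lemma}
\label{lem:product}
If $\gamma$ has no closed components, then it is disk-decomposable, and $\SFH(-P)$ has rank one with generator $\EH(P)$.
\end{lemma}

\begin{proof}
Every component of $F\setminus\gamma$ borders both $\gamma$ and $\partial F$. So $F$ is obtained from a neighborhood $N(\gamma)$, which is a union of disks, by attaching bands that miss $\gamma$. The cocore $a$ of each band gives a product disk $a\times[0,1]$ in $P$. Cutting along these disks leaves $N(\gamma)\times[0,1]$, a union of balls with one suture each. Since $P$ is tight by Giroux's criterion, it is built from contact $0$- and $1$-handles. These induce isomorphisms that preserve $\EH$.
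\end{proof}

\subsection{Nice diagrams}

We refer to \cite{Zar09} for bordered sutured diagrams $(\Sigma,\balpha,\bbeta)$. Here $\bbeta$ consists of circles, and $\balpha$ consists of circles and of arcs ending on a union of intervals $\BZ\subset\partial\Sigma$. Every component of $\Sigma\setminus\balpha$ meets $\partial\Sigma\setminus\BZ$. A component of $\Sigma\setminus(\balpha\cup\bbeta)$ is a \emph{suture region} if it meets $\partial\Sigma\setminus\BZ$, and an \emph{inner region} otherwise. The diagram is \emph{nice} if each inner region is a bigon with no side on $\BZ$ or a quadrilateral with at most one side on $\BZ$. The same definitions apply when the arcs are $\beta$-arcs.

We need the following standard facts; see \cite[\S\S4, 7, 8]{Zar09} and \cite[Chapter~8]{LOT18}.
\begin{itemize}
\item The Sarkar--Wang algorithm makes any diagram nice, and nice diagrams are admissible.
\item In a nice diagram, the structure map of $\BSD$ counts empty embedded bigons and rectangles that avoid the suture regions. A rectangle may have one side on $\BZ$.
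\item For nice diagrams the pairing theorem is an equality of chain complexes, in which a tensor product of generators corresponds to their union.
\end{itemize}

\subsection{The bordered gluing map}

Fix $M$ and $F$, and let $X$ be a sutured manifold that can be glued to $M$ along $F$. A collar of $F$ in $-X$ is a partially sutured manifold $\W$, called the \emph{cap}. Its mirror $\overline{\W}$ lies in $-M$. Zarev forms $-(X\cup_F M)$ by removing the two caps and inserting a twisting slice.

Parametrize $F$ by an arc diagram of $\alpha$-type, with algebra $A$. Choose nice diagrams $\HD$, $\HD_W$, and $\HD_V$ for $-X\setminus\W$, $\W$, and $-M\setminus\overline{\W}$, and put
\[
U=\BSD(\HD),\qquad W=\BSA(\HD_W),\qquad V=\BSD(\HD_V).
\]
The mirror of $\HD_W$ gives the dual module $W^\vee$. The twisting slice has a nice diagram $\HD_{AZ}$, the Auroux--Zarev diagram, whose bimodule is $A^\vee$. Thus $W^\vee\boxtimes V$ is a sutured Floer complex for $-M$, while
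\begin{equation}
\label{eq:pairing}
U\boxtimes W=\SFC(\HD\cup\HD_W)\quad\text{and}\quad U\boxtimes A^\vee\boxtimes V=\SFC(\HD\cup\HD_{AZ}\cup\HD_V)
\end{equation}
are complexes for $-X$ and $-(X\cup_F M)$.

Zarev \cite[\S4]{Zar10} defines a morphism of $A_\infty$-bimodules $\nabla:W\otimes W^\vee\to A^\vee$ that depends only on $W$. We will not need its formula. The \emph{bordered gluing map}
\[
\Psi^X:\SFH(-X)\otimes\SFH(-M)\to\SFH(-(X\cup_F M))
\]
is induced by $\id_U\boxtimes\nabla\boxtimes\id_V$. This chain map applies the structure maps of $U$ and $V$ repeatedly and feeds the resulting algebra elements into $\nabla$.

\begin{theorem}[Zarev {\cite[Theorem~1]{Zar10}, \cite{Zar11}}]
\label{thm:zarev}
The bordered gluing map has the following properties.
\begin{enumerate}
\item (Invariance) Changing the diagrams changes $\Psi^X$ by graded isomorphisms of the three homology groups involved.
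\item (Identity) There is a class $\Delta\in\SFH(-P)$ for which $y\mapsto\Psi^P(\Delta\otimes y)$ is a graded isomorphism.
\end{enumerate}
\end{theorem}

In Zarev's terminology, $-P$ is the double of the cap and $\Delta$ is the diagonal class. He puts $\Delta$ in the second factor, which makes no difference by the symmetry of his map.

As in \cite{LS20}, the map $\Psi_{\xi''}=\Psi^{M''}(\EH(\xi'')\otimes\,\cdot\,)$ is specified only up to graded isomorphism, and one may compute it with diagrams of one's choice. Below, the arc diagram, $\HD_W$, and $\HD_V$ are arbitrary and fixed. Only $\HD$ will be chosen.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bordered Gluing Map and Contact Handles}
\label{sec:properties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A contact handle attached to $X$ away from $F$ can be attached diagrammatically to $\HD$. The recipe of Section~\ref{sec:diagrammatic} applies unchanged, with bands attached along $\partial\Sigma\setminus\BZ$. The part of $R_-$ outside $F$ is obtained from $\Sigma$ by compressing along the $\alpha$-circles and cutting along the $\alpha$-arcs, so $\lambda^-$ misses the $\alpha$-arcs as well as the $\alpha$-circles. Consequently, if we close up $\HD$ with another diagram $\K$, the same band and arcs give a diagrammatic attachment of the same handle to $\HD\cup\K$.

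\subsection{Handles of index 0 and 1}

\begin{lemma}
\label{lem:one}
Suppose that $\gamma$ has no closed components, and let $P_1$ be obtained from $P$ by attaching contact $0$- and $1$-handles away from $F\times\{0\}$. For any choice of diagrams,
\[
y\mapsto\Psi^{P_1}(\EH(P_1)\otimes y)
\]
is a graded isomorphism from $\SFH(-M)$ to $\SFH(-(P_1\cup_F M))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:product} and Theorem~\ref{thm:JZ}, both $\SFH(-P)$ and $\SFH(-P_1)$ have rank one and are generated by their contact classes. So the lemma asserts that the pairing $\Psi^{P_1}$ is a graded isomorphism. By Theorem~\ref{thm:zarev}(1), it is enough to check this for one choice of diagrams.

The pairing $\Psi^P$ is a graded isomorphism by Theorem~\ref{thm:zarev}(2). Attach the handles diagrammatically to a nice diagram for $-P\setminus\W$. This alters only suture regions, so it changes neither $U$ nor the complexes \eqref{eq:pairing}. With these diagrams, $\Psi^{P_1}$ and $\Psi^P$ are the same map.
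\end{proof}

\subsection{Handles of index 2}

Let $X$ be obtained from a sutured manifold $X_1$ by attaching contact $2$-handles $\bh=(h_1,\dots,h_m)$ along disjoint curves that miss $F$.

\begin{lemma}
\label{lem:nice}
There are nice diagrams $\HD_1$ for $-X_1\setminus\W$ and $\HD$ for $-X\setminus\W$ such that $\HD$ is obtained from $\HD_1$ by attaching $\bh$ diagrammatically.
\end{lemma}

\begin{proof}
Start with any diagram $\HD_1$, and attach the handles to obtain $\HD$. Write $\alpha_j$, $\beta_j$, and $c_j$ for the circles and the point belonging to $h_j$. Let $\delta_j$ be the cocore of the $j$th band through $c_j$. It meets the curves only at $c_j$, and both of its halves lie in suture regions.

We apply the algorithm of \cite[\S4]{SW10} and \cite[Proposition~4.17]{Zar09} to $\HD$. We claim that every move can be supported away from the $\delta_j$, and that no curve is ever slid over an $\alpha_j$ or a $\beta_j$. The algorithm uses moves of three kinds.
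\begin{enumerate}
\item Stabilizations, and finger moves that bring a curve of a given type to a given place. These make every curve meet one of the other type, and make the inner regions along $\BZ$ rectangles. We place the stabilizations away from the $\delta_j$. If the path of a finger would cross some $\delta_j$, we start the finger at $\alpha_j$ or $\beta_j$ instead, next to $c_j$, and run it alongside $\delta_j$ to join the path after its last such crossing.
\item Finger moves that cut up an inner region. Such a finger travels through inner regions and stops, at the latest, on entering a suture region. It therefore misses the $\delta_j$.
\item Handleslides over a $\beta$-circle that has only inner regions along one side. The slide takes place in those regions. The circle is not a $\beta_j$, because $\beta_j$ has a suture region on each side at $c_j$.
\end{enumerate}
This proves the claim. Now cut along the $\delta_j$. The moves become Heegaard moves on $\HD_1$, together with isotopies of the arcs $\lambda_j^\pm$ and slides of the $\lambda_j^+$ over $\beta$-circles of $\HD_1$. The arcs still represent the attaching curves. So we may assume that $\HD$ is nice.

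It follows that $\HD_1$ is nice too. An inner region $R$ of $\HD_1$ is cut by the arcs $\lambda_j^\pm$ into inner regions of $\HD$. The Euler measure $\chi-\frac14\#\{\text{corners}\}$ is additive, and is non-negative on bigons and quadrilaterals, so it is non-negative on $R$. If $R$ had no corners, it would be a positive periodic domain in the admissible diagram $\HD$. Hence $R$ is a disk with at most four corners. Alternate sides of $R$ lie on $\balpha$. At least one side lies on $\bbeta$, since every component of $\Sigma\setminus\balpha$ meets $\partial\Sigma\setminus\BZ$. Thus $R$ is of an allowed shape.
\end{proof}

The next proposition is the main point of the paper.

\begin{proposition}
\label{prop:commute}
Compute $\Psi^{X_1}$ and $\Psi^X$ with the diagrams of Lemma~\ref{lem:nice}. Then for all $x\in\SFH(-X_1)$ and $y\in\SFH(-M)$,
\[
\Psi^X\bigl(\Phi_\bh(x)\otimes y\bigr)=\Phi_\bh\bigl(\Psi^{X_1}(x\otimes y)\bigr).
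\]
On the left the handles are attached to $X_1$, and on the right to $X_1\cup_F M$.
\end{proposition}

\begin{proof}
Put $U_1=\BSD(\HD_1)$ and $U=\BSD(\HD)$, and define $\sigma:U_1\to U$ by $\sigma(\bx)=\bx\cup\bc$. We claim that $\sigma$ is the inclusion of a type-D substructure.

Consider a bigon or rectangle counted by the structure map of $U$ on $\bx\cup\bc$. Any side of it that lies on a circle joins an initial corner to a terminal corner. A side on $\alpha_j$ or $\beta_j$ would therefore make $c_j$ an initial corner, and by \eqref{eq:sign} the polygon would cover a suture region. So there is no such side. The polygon then misses $\delta_j$, and it is one of those counted for $\bx$ in $\HD_1$. Conversely, a polygon counted for $\bx$ in $\HD_1$ misses the bands, so it is counted for $\bx\cup\bc$ in $\HD$. The algebra coefficients agree, since they depend only on the occupied arcs and the side on $\BZ$. This proves the claim.

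The map $\id_U\boxtimes\nabla\boxtimes\id_V$ involves $U$ only through its structure map. Hence the following square commutes.
\[
\begin{tikzcd}[column sep=huge]
(U_1\boxtimes W)\otimes(W^\vee\boxtimes V)\arrow[r,"(\sigma\boxtimes\id)\otimes\id"]\arrow[d,"\id\boxtimes\nabla\boxtimes\id"']
&(U\boxtimes W)\otimes(W^\vee\boxtimes V)\arrow[d,"\id\boxtimes\nabla\boxtimes\id"]\\
U_1\boxtimes A^\vee\boxtimes V\arrow[r,"\sigma\boxtimes\id"]
&U\boxtimes A^\vee\boxtimes V
\end{tikzcd}
\]
The vertical arrows induce $\Psi^{X_1}$ and $\Psi^X$. By \eqref{eq:pairing}, each of the two maps $\sigma\boxtimes\id$ has the form
\[
\SFC(\HD_1\cup\K)\to\SFC(\HD\cup\K),\qquad\bx\mapsto\bx\cup\bc,
\]
with $\K=\HD_W$ in the top row and $\K=\HD_{AZ}\cup\HD_V$ in the bottom row. In both cases $\HD_1\cup\K$ is admissible, and $\HD\cup\K$ is obtained from it by attaching $\bh$ diagrammatically. By Theorem~\ref{thm:JZ}, both maps induce $\Phi_\bh$.
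\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Theorem}
\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Comparing the two maps}

\begin{proposition}
\label{prop:compare}
Let $F\subset\partial M$ be a sutured surface whose dividing set has no closed components. Let $\bh$ be a sequence of contact handles of index at most $2$ whose attaching regions meet $\partial M$ only in $\Int(F)$. Let $(M'',\xi'')$ be the result of attaching $\bh$ to $P$ along $F\times\{1\}$, and identify $M''\cup_F M$ with $M\cup\bh$ by \eqref{eq:collar}. Then there is a graded automorphism $f$ of $\SFH(-M)$ such that
\[
\Psi_{\xi''}\circ f=\Phi_\bh.
\]
\end{proposition}

\begin{proof}
Let $\bh'$ consist of the handles of index $0$ and $1$, and let $\bh''$ consist of the $2$-handles. Put $P_1=P\cup\bh'$, so that $P_1\cup_F M=M\cup\bh'$. Choose diagrams as in Lemma~\ref{lem:nice}, with $X_1=P_1$ and $X=M''$. By Lemma~\ref{lem:one},
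\[
u:\SFH(-M)\to\SFH(-(M\cup\bh')),\qquad u(y)=\Psi^{P_1}(\EH(P_1)\otimes y),
\]
is a graded isomorphism. HKM maps preserve contact classes, so $\EH(\xi'')=\Phi_{\bh''}(\EH(P_1))$. Proposition~\ref{prop:commute} now gives
\[
\Psi_{\xi''}(y)=\Psi^{M''}\bigl(\Phi_{\bh''}(\EH(P_1))\otimes y\bigr)=\Phi_{\bh''}(u(y)).
\]
The map $\Phi_{\bh'}:\SFH(-M)\to\SFH(-(M\cup\bh'))$ is also a graded isomorphism. With $f=u^{-1}\circ\Phi_{\bh'}$, the composition law for HKM maps gives $\Psi_{\xi''}\circ f=\Phi_{\bh''}\circ\Phi_{\bh'}=\Phi_\bh$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Here is the full statement, which is \cite[Theorem~6.3]{LS20}.

\begin{theorem}
\label{thm:precise}
Let $(M,\Gamma)\subset(M',\Gamma')$ be a proper inclusion without isolated components, and let $\xi$ be a compatible contact structure on $M'\setminus\Int(M)$. There exist a sutured surface $F\subset\partial M$, a sutured contact manifold $(M'',\Gamma'',\xi'')$, and graded isomorphisms $f$ and $g$ with the following properties.
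\begin{enumerate}
\item $(M',\Gamma')\cong(M'',\Gamma'')\cup_F(M,\Gamma)$.
\item $(M'\setminus\Int(M),\xi)$ is contactomorphic to $(M'',\xi'')\cup_F(\partial M\times[0,1],\xi_\Gamma)$. Moreover, $\xi$ and $\xi''$ are obtained from invariant contact structures by attaching the same handles.
\item The dividing set $\Gamma\cap F$ is disk-decomposable.
\item The square below commutes.
\end{enumerate}
\[
\begin{tikzcd}
\SFH(-M,-\Gamma)\arrow[r,"f"]\arrow[d,"\Phi_\xi"']&\SFH(-M,-\Gamma)\arrow[d,"\Psi_{\xi''}"]\\
\SFH(-M',-\Gamma')\arrow[r,"g"]&\SFH\bigl((-M'',-\Gamma'')\cup_{-F}(-M,-\Gamma)\bigr)
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
By Section~\ref{sec:handles}, $\xi$ is obtained from $\xi_\Gamma$ by attaching a sequence $\bh$ of handles of index at most $2$. Thus $\Phi_\xi=\Phi_\bh$. The attaching regions are thin neighborhoods of points and of curves transverse to the dividing set. So on each component of $\Gamma$ we can center a small open disk that misses them all.

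Let $F$ be the complement of these disks in $\partial M$. It is a sutured surface whose dividing set has no closed components, so (3) holds by Lemma~\ref{lem:product}. Let $(M'',\xi'')$ be the result of attaching $\bh$ to $P$ along $F\times\{1\}$. Applying \eqref{eq:collar} to $M$ gives (1), and applying it to $(\partial M\times[0,1],\xi_\Gamma)$ gives (2). Finally, (4) is Proposition~\ref{prop:compare}, with $g$ induced by the diffeomorphism in (1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
\label{sec:applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Proposition~\ref{prop:compare} also yields the converse form of the theorem, \cite[Theorem~6.4]{LS20}, in which the bordered gluing is given in advance.

\begin{theorem}
Let $(M'',\xi'')$ be a sutured contact manifold that can be glued to $M$ along a sutured surface $F$ with disk-decomposable dividing set $\gamma$. Let $M'$ be obtained by attaching
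\[
(M'',\xi'')\cup_F(\partial M\times[0,1],\xi_\Gamma)
\]
to $M$, and call the contact structure on this piece $\xi$. Then $M\subset M'$ has no isolated components. Under the identification $M'\cong M''\cup_F M$, we have $\Psi_{\xi''}\circ f=\Phi_\xi$ for a graded automorphism $f$ of $\SFH(-M)$.
\end{theorem}

\begin{proof}
First, $\gamma$ has no closed components. A closed component would give two distinct, freely homotopic sutures on a component of $P$, one at each end. That component is a product sutured manifold, so it would be a thickened annulus with no other sutures. But it has a further suture passing through $\partial F\times[0,1]$.

Next, we build $M''$ from $P$ using handles of index at most $2$. A partial open book \cite{HKM09} decomposes $M''$ into such handles \cite{Ozb11}, and adding them turns $P$ into $P\sqcup M''$. Now join $F\times\{1\}\subset\partial P$ to $F\subset\partial M''$ by an invariant thickening of $F$. By \eqref{eq:collar}, the result is $M''$ again, with $F\times\{0\}$ in the role of $F$.

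To see this thickening as a union of handles, divide $F$ into disks and bands as in Lemma~\ref{lem:product}; compare \cite[\S3]{JZ20}. Each disk contains one arc of $\gamma$, so it thickens to a contact $1$-handle. Each band thickens to a tight ball whose attaching curve crosses the dividing set twice, once at each end of the band. This ball is a contact $2$-handle.

Thus $M''=P\cup\bh$, where $\bh$ has index at most $2$ and is attached along $F\times\{1\}$. By \eqref{eq:collar}, $\xi$ is obtained from $\xi_\Gamma$ by attaching $\bh$. There are no $3$-handles, hence no isolated components, and Proposition~\ref{prop:compare} applies.
\end{proof}

\end{document}
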